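\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title{Bricks and Mortar: A Simple Construction\\ for Fully Connected Staged Self-Assembly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{staged self-assembly}, square tiles with glues on their sides are mixed in bins, and the products of one stage are the ingredients of the next. Demaine, Fekete, Scheffer and Schmidt showed that every polyomino with $k$ vertices in an $n\times n$ box, holes allowed, has a fully connected assembly in $\Oh(\log^2 n)$ stages with $\Oh(k)$ bins. They use $6$ glues and scale factor $3$ at temperature $\tau=2$, and $20$ glues and scale factor $6$ at $\tau=1$. We obtain both results from one short construction. Deleting some pairwise non-adjacent cells from the scaled shape leaves a tree of small bricks. We assemble this tree by repeating a single merging rule, and then restore the deleted cells with one tile type. The construction uses $6$ glues and scale factor $3$ at $\tau=1$, and it takes only $\Oh(\log n)$ stages.
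\end{abstract}

\section{Introduction}

In \emph{tile self-assembly}, introduced by Winfree~\cite{Win98}, unit squares stick together when their abutting glues match with a total strength of at least the \emph{temperature} $\tau$. The \emph{staged} model of Demaine et al.~\cite{DDF08} lets an operator run such processes in separate bins and mix the results over several stages. A constant number of glues then suffices for any shape, provided that the tiles need only be bonded along a spanning tree. It is harder to achieve \emph{full connectivity}, where every two adjacent tiles are bonded. A long seam between two parts must repeat some glue, so the parts may attach at the wrong offset.

Demaine, Fekete, Scheffer and Schmidt~\cite{DFSS17} achieved full connectivity for arbitrary polyominoes with constant scale factor and polylogarithmically many stages. Their main result consists of one theorem for $\tau=2$ and one for $\tau=1$, shown in the first two rows of Table~\ref{tab:overview}.\footnote{Theorem numbers refer to the arXiv version. The statement of Theorem~4.4 there prints $\Oh(n)$ bins. We read this as a misprint for $\Oh(k)$, the bound given in its proof, in the overview table and in the concluding section.} For $\tau=2$, they join the boundary curves into a frame, build it by a three-level median decomposition, and flood it with nine cooperating tile types. For $\tau=1$, they build rectangles with tabs and pockets, combine these into hole-free shapes by a jigsaw decomposition, and fit such a shape into a separately assembled frame that surrounds the holes.

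\medskip\noindent{\bf Our results.}
We give a single construction that assembles any polyomino, fully connected, at $\tau=1$ with
\begin{enumerate}
\item $\Oh(\log n)$ stages and $\Oh(k)$ bins,
\item six glues and $\Oh(1)$ tiles,
\item scale factor $3$.
\end{enumerate}
Both theorems of~\cite{DFSS17} follow with their exact constants (Corollary~\ref{cor:all}). The proof is self-contained. It uses no jigsaw cuts and no cooperative binding, and holes need no separate treatment. The reason is that we never close a long seam by matching two large parts. Instead, every seam is a zigzag of isolated empty cells, and all these cells are filled in the last stage.

The stage bound also answers the question in~\cite{DFSS17} of whether $o(\log^2 n)$ stages are possible without increasing the other complexities.

\begin{table}[t]
\centering\small
\begin{tabular}{l|c|c|c|c|c|c|c}
\textbf{Arbitrary shapes} & \textbf{Glues} & \textbf{Tiles} & \textbf{Bins} & \textbf{Stages} & $\tau$ & \textbf{Scale} & \textbf{Conn.}\\ \hline
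\cite[Theorem 3.5]{DFSS17} & 6 & $\Oh(1)$ & $\Oh(k)$ & $\Oh(\log^2 n)$ & 2 & 3 & full\\ \hline
\cite[Theorem 4.4]{DFSS17} & 20 & $\Oh(1)$ & $\Oh(k)$ & $\Oh(\log^2 n)$ & 1 & 6 & full\\ \hline
\textbf{Theorem~\ref{th:main}} & 6 & $\Oh(1)$ & $\Oh(k)$ & $\Oh(\log n)$ & 1 & 3 & full\\ \hline
\textbf{Corollary~\ref{cor:all}} & 6 & $\Oh(1)$ & $\Oh(k)$ & $\Oh(\log n)$ & 1 or 2 & 3 or 6 & full\\ \hline
\end{tabular}
\caption{Bounds for a polyomino with $k$ vertices in an $n\times n$ box, possibly with holes.}
\label{tab:overview}
\end{table}

\medskip\noindent{\bf Related work.}
Several of our ingredients are borrowed. The plan of building a tree-like \emph{backbone} and then filling it in comes from~\cite{DFSS17}, where it is traced to Rothemund and Winfree~\cite{RW00}. The partition into $\Oh(k)$ rectangles is also used in~\cite{DFSS17}. From~\cite{DDF08} we take assembly along a spanning tree, the use of overlap to exclude unwanted attachments, and the halving technique for lines, which keeps one bin for each choice of end glues. Our contraction of a tree in logarithmically many rounds is a version of the tree contraction of Miller and Reif~\cite{MR85} and of the clustering behind Frederickson's topology trees~\cite{Fre85}. What is new, to our knowledge, is the checkerboard choice of empty cells in Definition~\ref{def:backbone}, which lets these tools yield full connectivity with a single filling tile.

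Other work on general shapes allows the scale factor to grow. Chalk et al.~\cite{CMS} bound the number of stages in terms of Kolmogorov complexity, and Winslow~\cite{Win13} compares staged systems with polyomino grammars.

\section{The Staged Assembly Model}

We use the model of~\cite{DDF08,DFSS17}.

\paragraph{Polyominoes.}
A \emph{polyomino} $P$ is a finite set of unit squares, called \emph{pixels}, that are centered at points of $\mathbb{Z}^2$ and connected under adjacency. Two squares are \emph{adjacent} if they share a side. A \emph{vertex} of $P$ is a point where its boundary turns, including any point where two pixels meet only diagonally. We write $k$ for the number of vertices and $n$ for the side length of a smallest enclosing square, so $k\le (n+1)^2$. Replacing every pixel by a $c\times c$ \emph{block} gives the scaled shape $P^c$, whose unit squares we call \emph{cells}.

\paragraph{Tiles and supertiles.}
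A \emph{tile} is a unit square with a \emph{glue} on each side. Tiles cannot rotate. Every glue has a strength in $\{1,\dots,\tau\}$, except for the \emph{null} glue, which is inert and is not counted. Two abutting sides with the same non-null glue form a \emph{bond}. A \emph{supertile} is a connected placement of tiles on the grid, taken up to translation. It is \emph{fully connected} if every two adjacent tiles are bonded. Two supertiles can \emph{combine} in any non-overlapping position in which the bonds between them have total strength at least $\tau$. As in the two theorems of~\cite{DFSS17}, no collision-free motion within the plane is required.

\paragraph{Staged assembly systems.}
A \emph{bin} starts with a set of supertiles, each in unlimited supply. It \emph{produces} these and everything obtainable from them by repeated combination. A produced supertile is \emph{terminal} if it combines with no produced supertile. A \emph{staged assembly system} is a sequence of stages, each consisting of bins. A bin starts with the terminal supertiles of chosen bins of the preceding stage, together with chosen single tiles. We count the stages, the maximum number of bins in a stage, and the distinct tiles and glues.

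In our systems, every bin produces finitely many supertiles, exactly one of which is terminal. We say that the bin \emph{yields} this supertile. The system \emph{assembles} the supertile yielded by its last bin.

\section{\boldmath A Fully Connected Construction for $\tau=1$}

We first split $P^3$ into a backbone and isolated gaps (Section~\ref{sec:def}). We then assemble the backbone (Section~\ref{sec:build}) and fill the gaps (Section~\ref{sec:fill}). The six glues are $g_1,g_2,g_3,g_4$ for the backbone and $p,q$ for the gaps, all of strength $1$.

\subsection{Definition of the Backbone}\label{sec:def}

A \emph{strip} is a maximal horizontal sequence of consecutive pixels of $P$. A \emph{slab} is a maximal stack of strips in consecutive rows that have the same horizontal extent. The slabs partition $P$ into rectangles. In each slab, take all horizontal adjacencies and the vertical adjacencies of the leftmost column. This is a comb-shaped spanning tree of the slab. Since $P$ is connected, we can join the combs into a spanning tree $T$ of the pixels by adding further adjacencies, called \emph{links}.

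A side of a pixel is \emph{outer} if it lies on the boundary of $P$, \emph{joined} if an edge of $T$ crosses it, and \emph{cut} otherwise. Since $T$ contains all horizontal adjacencies, only top and bottom sides can be cut. A pixel or cell $(x,y)$ is \emph{even} or \emph{odd} according to the parity of $x+y$. The block of pixel $(i,j)$ consists of the cells $(3i+a,3j+b)$ with $a,b\in\{-1,0,1\}$.

\begin{definition}\label{def:backbone}
The following cells of $P^3$ are \emph{gaps}:
\begin{itemize}
\item in the block of an odd pixel, every corner cell that is adjacent to another block;
\item in the block of an even pixel, the middle cell of every cut side.
\end{itemize}
A \emph{brick} is a block without its gaps. The \emph{backbone} $B$ is the union of all bricks; see Figure~\ref{fig:bricks}.
\end{definition}

\begin{figure}[ht]
\[
\begin{array}{|ccc|ccc|ccc|}\hline
d&d&\circ & e&e&e & \circ&f&f\\
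d&d&d & e&e&e & f&f&f\\
\circ&d&\circ & e&\circ&e & \circ&f&\circ\\ \hline
a&a&a & \circ&b&\circ & c&\circ&c\\
a&a&a & b&b&b & c&c&c\\
a&a&a & \circ&b&\circ & c&c&c\\ \hline
\end{array}
\]
\caption{Bricks and gaps ($\circ$) for a rectangle of six pixels. The pixels $a,c,e$ are even, and $T$ has the edges $ab$, $bc$, $ad$, $de$, $ef$.}
\label{fig:bricks}
\end{figure}

\begin{lemma}\label{lem:geometry}
\textup{(a)} Every gap has at least three neighbors in $P^3$, and none of its neighbors is a gap.

\noindent\textup{(b)} Every brick is connected. Two bricks are adjacent if and only if their pixels are adjacent in $T$. In that case they touch in exactly one pair of cells, at the middle of the common side.
\end{lemma}

\begin{proof}
(a) Corner cells of odd pixels are odd, and so are middle cells of sides of even pixels. Thus all gaps are odd, and no two are adjacent. Every gap has at least two neighbors in its own block and at least one in another block.

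(b) An odd brick contains the central cross of its block, and every corner is adjacent to this cross. An even brick contains the middle row of its block, and every other cell is adjacent to this row. So bricks are connected. Two adjacent blocks touch in three pairs of cells. One of the two pixels is odd, and its two corner cells on the common side are gaps. This leaves the middle pair, which contains a gap exactly if the side is cut.
\end{proof}

\subsection{Construction of the Backbone}\label{sec:build}

We view $B$ as a graph, with a \emph{horizontal} or \emph{vertical} edge between any two horizontally or vertically adjacent cells. A \emph{port} of a set $X\subseteq B$ is an edge of $B$ with exactly one end in $X$. A \emph{labeling} of a set of edges assigns one of $g_1,\dots,g_4$ to each edge, so that the horizontal edges get distinct glues and the vertical edges get distinct glues.

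\begin{definition}\label{def:ready}
A connected set $X\subseteq B$ is \emph{ready} in a stage if, for every labeling of its ports, some bin of that stage yields a fully connected supertile of shape $X$ whose exposed sides have the following glues.
\begin{itemize}
\item A side crossed by a port has the label of that port.
\item A side facing a gap has $p$ if it faces north or east, and $q$ if it faces south or west.
\item A side on the boundary of $P^3$ has the null glue.
\end{itemize}
An arbitrary subset of $B$ is ready if all its connected components are.
\end{definition}

A single cell is ready in the first stage, since we may use all of the at most $7^4$ tiles over our glues. A connected set has at most $(4!)^2$ labelings of its ports, so it occupies $\Oh(1)$ bins. Two sets are \emph{copies} if a translation maps one onto the other and preserves ports and sides facing gaps. Copies are served by the same bins.

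Every step in the assembly of $B$ is an application of the following rule.

\begin{lemma}[Merging]\label{lem:merge}
Let $X_1,\dots,X_m\subseteq B$ be disjoint ready sets, and let $E$ be the set of all their ports. If $E$ has at most four horizontal and at most four vertical edges, then $X=X_1\cup\dots\cup X_m$ can be made ready in the next stage.
\end{lemma}

\begin{proof}
We may replace the $X_i$ by their components and treat each component of $X$ separately, so assume that all these sets are connected. Given a labeling of the ports of $X$, extend it to a labeling of $E$, and mix the corresponding supertiles for $X_1,\dots,X_m$ in one bin.

The glues $p$ and $q$ cannot form a bond, because neither is exposed in two opposite directions. The label and orientation of an edge of $E$ identify that edge. Hence a bond can only join the two ends of an edge of $E$, and it places two parts in the relative position they have in $X$. In particular, no part can occur twice in a supertile. So every produced supertile is a connected union of parts, positioned as in $X$.

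If such a union misses a part, then it misses an adjacent part, and that part can attach. The complete union is terminal, since a port of $X$ has only one of its ends in the bin. It is fully connected, because every adjacency between different parts is an edge of $E$.
\end{proof}

The case $m=1$ shows that a ready set can be kept ready for as long as it is needed.

The \emph{type} of a pixel consists of its parity and the status (outer, joined or cut) of its four sides. By Definition~\ref{def:backbone}, the type determines which cells in its block, or adjacent to its block, are gaps. So pixels of the same type have bricks that are copies.

\begin{lemma}\label{lem:bricks}
All bricks can be made ready in four stages with $\Oh(1)$ bins.
\end{lemma}

\begin{proof}
There are $\Oh(1)$ types, so it suffices to treat one brick. First consider a complete block with a port at the middle of each side. Number its cells as shown, and let $w$ and $e$ be the ports at cells $4$ and $6$. Starting from single cells, perform the following five merges.
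\[
\begin{array}{|c|c|c|}\hline 7&8&9\\ \hline 4&5&6\\ \hline 1&2&3\\ \hline\end{array}
\qquad\quad
\begin{array}{c|l|l}
\text{stage} & \text{sets merged} & \text{horizontal edges of }E\\ \hline
2 & \{1\},\ \{2\},\ \{4\} & w,\ 12,\ 23,\ 45\\
2 & \{6\},\ \{8\},\ \{9\} & 56,\ 78,\ 89,\ e\\
3 & \{1,2,4\},\ \{3\},\ \{7\} & w,\ 23,\ 45,\ 78\\
3 & \{6,8,9\},\ \{5\} & 45,\ 56,\ 78,\ e\\
4 & \{1,2,3,4,7\},\ \{5,6,8,9\} & w,\ 45,\ 78,\ e
\end{array}
\]
Each merge is symmetric about the diagonal through $1,5,9$, so it also involves four vertical edges, and Lemma~\ref{lem:merge} applies. For an actual brick, omit its gaps from all these sets. By Lemma~\ref{lem:geometry}(b), its ports are among the four considered, so each set $E$ can only shrink.
\end{proof}

Repetitive parts of $B$ can be built with few bins. A \emph{chain} is a sequence $X_1,\dots,X_m$ of disjoint connected subsets of $B$ with two ports each, such that consecutive sets are adjacent and each $X_{i+2}$ is a copy of $X_i$ under one fixed translation.

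\begin{lemma}\label{lem:chain}
If the members of a chain of length $m$ are ready, then their union can be made ready in $\lceil\log_2 m\rceil$ further stages with $\Oh(1)$ bins.
\end{lemma}

\begin{proof}
Halve the chain recursively, and merge the halves from the bottom up, one level per stage. Each merge involves three ports, so Lemma~\ref{lem:merge} applies. A subchain at depth $d$ has length $\lfloor m/2^d\rfloor$ or $\lceil m/2^d\rceil$. Subchains of equal length whose first indices have equal parity are copies. Thus at most four sets are needed on each level.
\end{proof}

\begin{lemma}\label{lem:backbone}
The backbone can be made ready in $\Oh(\log n)$ stages with $\Oh(k)$ bins.
\end{lemma}

\begin{proof}
We partition $B$ into $\Oh(k)$ bricks and chains, and then contract the tree formed by these parts. We identify a set of pixels with the union of its bricks.

\step{Counting slabs.}
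Every slab has a vertex of $P$ on its top side, endpoints included. Indeed, if its top left corner is not a vertex, then a strip in the row above begins there. By maximality, this strip and the slab end at different $x$-coordinates, and the smaller of the two gives a vertex. Different slabs have disjoint top sides. So there are at most $k$ slabs and fewer than $k$ links.

\step{Building the parts.}
\emph{Mark} a pixel if it is an end of its strip, is an end of a link, or has a vertex of $P$ as a corner. A \emph{run} is a maximal sequence of consecutive unmarked pixels in a strip. In a run, all left and right sides are joined, and no top or bottom side is joined. The top sides are all outer or all cut, since a change would occur at a vertex. The same holds for the bottom sides. So the types in a run differ only in parity, and its bricks form a chain.

A strip is \emph{inner} if it is neither the top nor the bottom strip of its slab. Such a strip meets no link and no vertex, so it consists of at most two end bricks and at most one run. These have at most four ports altogether and can be merged in one step. The whole strip has two ports, at the top and bottom of its leftmost brick. Inner strips of one slab that are two rows apart have the same sequence of types. Hence the inner strips of a slab, if there are any, form a chain, which we call the \emph{core} of the slab.

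Our \emph{parts} are the cores, together with the marked pixels and the runs of the at most $2k$ remaining strips. These strips contain $\Oh(k)$ marked pixels, and every run is preceded by one, so there are $\Oh(k)$ parts. By Lemmas~\ref{lem:bricks} and~\ref{lem:chain}, each part can be made ready in $\Oh(\log n)$ stages with $\Oh(1)$ bins. For a core, we first build at most two of its strips, of which all others are copies, and then apply Lemma~\ref{lem:chain} again. We build all parts in parallel.

\step{Contracting the tree.}
The parts partition $T$ into subtrees. By Lemma~\ref{lem:geometry}(b), they are the nodes of a tree whose edges are their ports, and all degrees are at most $4$. Call an edge \emph{good} if the degrees of its ends add up to at most $5$. These two ends have at most four ports altogether, so Lemma~\ref{lem:merge} merges them into one node, of degree at most $3$.

Suppose that the tree has $s\ge1$ edges, $h$ good edges and $\ell$ leaves. Every edge at a leaf is good, so $\ell\le h+1$. Every edge that is not good has an end of degree at least $3$. Therefore
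\[
s-h\ \le \sum_{\deg v\ge3}\deg v\ \le\ 3\sum_{\deg v\ge3}(\deg v-2)\ =\ 3(\ell-2)\ \le\ 3h,
\]
and $h\ge s/4$. A good edge shares an end with at most three other edges, so we can greedily choose at least $s/16$ pairwise disjoint good edges. Contract them all in one stage. The resulting tree has at most $15s/16$ edges, and its degrees are again at most $4$. After $\Oh(\log k)\subseteq\Oh(\log n)$ such stages, each with $\Oh(k)$ bins, the only remaining node is $B$.
\end{proof}

\subsection{Filling the Gaps}\label{sec:fill}

One more stage completes the shape.

\begin{theorem}\label{th:main}
For every polyomino $P$ with $k$ vertices in an $n\times n$ box, a fully connected supertile of shape $P^3$ can be assembled at $\tau=1$ in $\Oh(\log n)$ stages, using $6$ glues, $\Oh(1)$ tiles and $\Oh(k)$ bins.
\end{theorem}

\begin{proof}
The backbone has no ports. So Lemma~\ref{lem:backbone} provides a fully connected supertile of shape $B$ whose only exposed non-null glues are the $p$ and $q$ facing its gaps. If there are no gaps, we are done. Otherwise, mix it with the \emph{mortar tile}, which has $p$ on its south and west sides and $q$ on its north and east sides.

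Two backbones cannot bond to each other, and neither can two mortar tiles. A mortar tile that is bonded to a backbone lies in one of its gaps. By Lemma~\ref{lem:geometry}(a), this backbone occupies at least three of the four cells adjacent to the tile. The tile therefore cannot be bonded to a second backbone, as the two backbones would overlap.

It follows that every produced supertile is either a lone mortar tile or a single backbone with some of its gaps filled. A mortar tile can attach in any empty gap, so the only terminal supertile is the one with all gaps filled, which has shape $P^3$. No two mortar tiles in it are adjacent, and each of them matches all adjacent backbone tiles. Hence it is fully connected.
\end{proof}

\section{\boldmath Temperature $\tau=2$ and Scale Factor $6$}

The following corollary contains Theorems~3.5 and~4.4 of~\cite{DFSS17}.

\begin{corollary}\label{cor:all}
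Let $\tau\in\{1,2\}$ and $c\in\{3,6\}$. For every polyomino $P$ with $k$ vertices in an $n\times n$ box, a fully connected supertile of shape $P^c$ can be assembled at temperature $\tau$ in $\Oh(\log n)$ stages, using $6$ glues, $\Oh(1)$ tiles and $\Oh(k)$ bins.
\end{corollary}

\begin{proof}
For $c=6$, apply Theorem~\ref{th:main} to $P^2$, which has $k$ vertices and fits in a $2n\times2n$ box. For $\tau=2$, give all six glues strength $2$. This does not change which supertiles can combine.
\end{proof}

\section{Future Work}

For bounded $k$, the number of stages cannot be improved in general. With $\Oh(1)$ tiles, fixed temperature and $b$ bins, an $n\times n$ square requires $\Omega((\log n)/b^2)$ stages for almost all $n$~\cite{DDF08}. For large $k$, we have not addressed the question from~\cite{DFSS17} of how far the number of bins can be reduced.

Our construction is not planar, since mortar tiles enter enclosed gaps. It would be interesting to know whether similar bounds hold when supertiles must move within the plane, and which shapes admit them without any scaling.

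\small
\begin{thebibliography}{9}

\bibitem{CMS}
C.~Chalk, E.~Martinez, R.~Schweller, L.~Vega, A.~Winslow, and T.~Wylie.
Optimal staged self-assembly of general shapes. arXiv:1510.03919.

\bibitem{DDF08}
E.~D. Demaine, M.~L. Demaine, S.~P. Fekete, M.~Ishaque, E.~Rafalin, R.~T. Schweller, and D.~L. Souvaine.
Staged self-assembly: nanomanufacture of arbitrary shapes with $O(1)$ glues.
\emph{Natural Computing}, 7(3):347--370, 2008. arXiv:0803.0316.

\bibitem{DFSS17}
E.~D. Demaine, S.~P. Fekete, C.~Scheffer, and A.~Schmidt.
New geometric algorithms for fully connected staged self-assembly.
\emph{Theoretical Computer Science}, 671:4--18, 2017. arXiv:1505.07862.

\bibitem{Fre85}
G.~N. Frederickson.
Data structures for on-line updating of minimum spanning trees, with applications.
\emph{SIAM Journal on Computing}, 14(4):781--798, 1985.

\bibitem{MR85}
G.~L. Miller and J.~H. Reif.
Parallel tree contraction and its application.
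In \emph{Proc.\ 26th FOCS}, pages 478--489, 1985.

\bibitem{RW00}
P.~W.~K. Rothemund and E.~Winfree.
The program-size complexity of self-assembled squares.
In \emph{Proc.\ 32nd STOC}, pages 459--468, 2000.

\bibitem{Win98}
E.~Winfree.
\emph{Algorithmic Self-Assembly of DNA}. PhD thesis, California Institute of Technology, 1998.

\bibitem{Win13}
A.~Winslow.
Staged self-assembly and polyomino context-free grammars. arXiv:1304.7038.

\end{thebibliography}

\end{document}
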